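# Overtness is locatedness up to a change of metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spitters proved that a closed sublocale of a compact regular locale is overt if and only if it is located. This was later extended to locally compact spaces, and for a fixed metric it goes no further. We remove compactness altogether by letting the metric vary. With countable choice, a closed sublocale of a countably presented regular locale, or of the completion of any separable metric space, is overt if and only if it is located for some compatible metric. Without choice, the same holds for every regular locale after base change along an open surjection. One metric serves for finitely many positive sublocales whose intersections are overt. Counterexamples show that these statements are sharp in five respects.

## 1. Introduction

A subset of a metric space is *located* if its distance from each point is a Dedekind real. A locale is *overt* if it has a positivity predicate. Both conditions are classically trivial and constructively fundamental.

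### Previous results

Spitters [S] proved that a closed sublocale of a compact regular locale is overt if and only if it is located. He also showed that located closed sublocales of the localic completion loc(M) of a metric space M are always overt, and that the converse fails in Baire space.

Coquand, Palmgren and Spitters [CPS, Theorem 3.4] proved the converse when M is Bishop locally compact. Kawai [K1, K2] developed locatedness for locally compact formal topologies and continuous lattices. The parallel results in computable analysis [BP, P] also assume some form of local compactness.

The closest result without compactness that I know is Waaldijk's ([W1]; see [W2, A.3.15]). Using the axioms of Brouwer's intuitionism, he shows for complete metric spaces that a subset is "strongly sublocated" exactly when it is "strongly halflocated" for an equivalent metric. Halflocatedness determines the distance only up to a constant factor.

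### New results

We obtain exact locatedness, with no compactness hypothesis and no nonclassical axiom. Definitions are in §2. CC denotes countable choice.

**Theorem A (CC).** Let X be either

1. a countably presented regular locale, or
2. loc(M) for a separable metric space M.

A closed sublocale Y of X is overt if and only if it is located for some compatible metric ρ on X.

Given a compatible metric d ≤ 1, one can take ρ ≥ d with ρ = d on Y×Y. In case 2, if d is the metric of M truncated at 1, then X is also the localic completion of (M,ρ), and Y is located there in Spitters's sense.

This applies, for example, to Baire space, to ℝ^ℕ, and to every separable Banach space.

**Theorem B (no choice).** Let X be any regular locale. A closed sublocale Y is overt if and only if there is a positive overt locale Z such that, in Sh(Z), the pullback of Y is located for some compatible metric on the pullback of X.

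**Theorem C.** Let Y₁,…,Yₙ be closed sublocales of X such that Y_I = ⋂_{i∈I} Y_i is overt for every nonempty finite I ⊆ {1,…,n}. Under the hypotheses of Theorem A, a single compatible metric locates every positive Y_I. For arbitrary regular X, the same holds without choice after a base change as in Theorem B.

Recall that LPO is the constructively unprovable statement that every binary sequence either vanishes or contains a 1.

**Theorem D (sharpness).**

1. *The metric must be allowed to change.* Suppose (M,d) contains a bounded, uniformly separated sequence with located range. If every closed overt sublocale of loc(M) is located for d, then LPO holds.
2. *The uniformity must be allowed to change.* If every positive closed overt sublocale of Baire space is located for a metric uniformly equivalent to the usual one, then LPO holds.
3. *Finiteness is needed in Theorem C.* Its analogue for sequences of sublocales of Baire space implies LPO.
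4. *The hypothesis on intersections cannot be dropped.* In a topos satisfying CC, there are two positive closed overt sublocales of Baire space that no compatible metric locates simultaneously.
5. *Choice cannot be dropped from Theorem A, nor base change from Theorem B.* There is a spatial topos in which the conclusion of Theorem A is not valid for Baire space.

Classically, every metric space with a ball that is not totally bounded contains a sequence as in part 1. So [CPS] marks the limit of what holds for a fixed metric.

## 2. Definitions

We work in the intuitionistic logic of a topos with natural numbers and do not track predicativity. The models for Theorem D(4) and D(5) are built in a classical metatheory.

Real-valued maps are locale maps into the localic Dedekind reals, or into [0,∞]. We write {f<q} for the evident inverse image, and q always denotes a positive rational. For a proposition φ, let [φ] be the open ⋁{1 : φ}. When we verify inequalities between opens or maps using points, we mean generalized points.

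### Overt closed sublocales

A *splitting predicate* on X is a join-preserving map P: O(X) → Ω. Let Y be closed, with open complement U. Then Y is overt exactly when there is a splitting predicate P with

$$\neg P(U),\qquad b\le U\vee[P(b)]\quad\text{for all opens } b.\tag{1}$$

Indeed, (1) says that P induces a left adjoint to Ω → O(Y). It suffices to check the inequality on a base. Such a P is unique, and U = ⋁{a : ¬P(a)}. We call Y *positive* if P(1).

A splitting predicate gives a join-preserving map

$$E_P:O(X\times X)\to O(X),\qquad E_P(a\times b)=a\wedge[P(b)].$$

It satisfies E_P((a×1)∧W) = a∧E_P(W). When (1) holds we write E_Y for E_P; this is the quantifier "∃y∈Y". Since E_Y(1×U) = 0, the open E_Y(W) depends only on the restriction of W to X×Y.

### Metrics and locatedness

A *pseudometric* on X is a symmetric locale map d: X×X → [0,∞) that vanishes on the diagonal and satisfies the triangle inequality. Write a ⊲_q b if (a×1)∧{d<q} ≤ 1×b. We call d a *compatible metric* if every open b is the join of those a with a ⊲_q b for some q (compare [H]). If d is compatible, so are min(1,d) and every pseudometric ρ ≥ d.

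Call a *q-small* if a×a ≤ {d<q}. The q-small opens cover X: write {d<q} as a join of rectangles and restrict to the diagonal.

The *q-neighbourhood* of P is N^d_q(P) = E_P{d<q}. We write N^d_q(Y) when (1) holds. The properties of E_Y give the following rule for pseudometrics d, ρ and a map f on X:

$$\rho(x,y)=\max(d(x,y),f(x))\text{ on }X\times Y\quad\Longrightarrow\quad N^\rho_q(Y)=N^d_q(Y)\wedge\{f<q\}.\tag{2}$$

**Definition.** A closed sublocale with complement U is *located for d* if there are a splitting predicate P and a map δ: X → [0,∞] such that U = ⋁{a : ¬P(a)} and N^d_q(P) = {δ<q} for all q.

**Lemma 1.** If Y is located for a compatible metric, then Y is overt and U = {δ>0}.

*Proof.* Let a ≤ {δ>q} be q-small. If P(a), then a = E_P(a×a) ≤ {δ<q}, so a = 0, which contradicts P(a). Hence ¬P(a), and so {δ>0} ≤ U.

If a ⊲_q b, applying E_P gives a∧{δ<q} ≤ [P(b)]. Since {δ>0}∨{δ<q} = 1, compatibility yields b ≤ {δ>0}∨[P(b)] for every b. Also ¬P(U), because P preserves joins. This gives (1), and taking b = U gives U ≤ {δ>0}. ∎

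For compact X this implies Spitters's condition. If a is well inside b, then 1 = ¬a ∨ U ∨ [P(b)], and a finite subcover gives ¬P(a) or P(b).

### Localic completions

All metric spaces have Dedekind real distances. The locale loc(M,d) classifies Cauchy filters of formal balls (x,r), where (x,r)<(y,s) means d(x,y)<s−r [V, S]. It is regular, and it is unchanged if d is replaced by min(1,d). The metric d extends to a compatible metric on it, with basic opens B(x,r) = {d(x,·)<r}.

Spitters calls a splitting predicate P on loc(M) located if

$$(x,r)<(y,s)\ \Longrightarrow\ \neg P(B(x,r))\ \text{ or }\ P(B(y,s)).\tag{3}$$

**Lemma 2.** Let ρ ≥ d be a pseudometric on X = loc(M,d). There is an isomorphism X ≅ loc(M,ρ) that fixes M and identifies the formal ρ-ball (x,r) with {ρ(x,·)<r}. If Y is located for ρ, its predicate satisfies (3) for ρ-balls.

*Proof.* For a generalized point ξ of X, let F_ξ = {(x,r) : ρ(x,ξ)<r}. This set is upward closed.

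The d-balls that are r-small for ρ cover X, and each contains its centre. So F_ξ contains a ball of every radius r. Given (x,r) and (y,s) in F_ξ, take t with ρ(x,ξ)<r−2t and ρ(y,ξ)<s−2t. Any (z,t) ∈ F_ξ then refines both. Thus F_ξ is a Cauchy filter, and we obtain a map X → loc(M,ρ).

The nonexpansive identity (M,ρ) → (M,d) induces a map in the other direction. Both maps fix M. The set M is dense in both locales, and maps into a regular locale that agree on a dense sublocale are equal. So the two maps are mutually inverse.

Evaluating N^ρ_q(P) = {δ<q} at x ∈ M shows that δ(x)<q if and only if P(B(x,q)). Given (x,r)<(y,s), choose r′>r with (x,r′)<(y,s). Then δ(x)>r or δ(x)<r′, which gives (3). ∎

## 3. Countable subcovers

Our constructions are explicit apart from finitely many steps of the following kind.

> **Selection.** Given opens wₙ, inhabited sets Aₙ, and covers wₙ ≤ ⋁_{a∈Aₙ} c_{n,a} for n ∈ ℕ, obtain elements s(n,k) ∈ Aₙ with wₙ ≤ ⋁_{k∈ℕ} c_{n,s(n,k)}.

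A locale is *countably presented* if its frame is presented by a sequence of generators and a sequence of relations a ≤ ⋁_k b_k. Here a and the b_k are *basic*, meaning 0 or a finite meet of generators.

**Lemma 3.**

1. With CC, selections exist in a countably presented locale when the wₙ are basic.
2. With CC, selections exist in loc(M), for M separable, when all wₙ = 1.
3. Without choice, any given selection exists in Sh(Z) for an explicitly defined positive overt locale Z.

*Proof.* In parts 1 and 2, CC reduces the claim to a single cover (c_a). Let J be the set of basic opens, respectively balls, that are covered by a sequence of the c_a. It is downward closed and contains every basic open lying below some c_a. Covers are inductively generated [J1, II.2.11; V], so it suffices to show that J is closed under the localized generating rules. In part 1 each rule has countably many premises, so this follows from CC.

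For part 2 we may assume d ≤ 1, so that 1 is a ball. It suffices to show that (x,t) ∈ J whenever J contains every ball (y,s)<(x,t) with s<r. Let (x_i) be a dense sequence. For each i and each positive rational s<r, either d(x,x_i)<t−s, in which case (x_i,s) ∈ J, or d(x,x_i)>t−2s. In both cases there is a sequence of the c_a that covers B(x_i,s) provided d(x,x_i)<t−2s. Use CC to choose these sequences, and merge them. The balls B(x_i,s) with s<r and d(x,x_i)<t−2s cover B(x,t), so (x,t) ∈ J.

Part 3 is the Joyal–Tierney collapse [JT, V.3]. The basic opens of Z are the finite partial functions p on ℕ×ℕ with p(n,k) ∈ Aₙ, ordered by reverse inclusion. Each p is covered by

- its extensions defined at (n,k), for each n and k;
- its extensions taking the value a in row n, for each n and each a ∈ Aₙ.

All these covers are inhabited. So the predicate that is true on all basic opens is a positivity predicate, and Z is positive and overt. Its generic point gives surjections s(n,·): ℕ → Aₙ onto the constant sheaves. ∎

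We use standard facts about base change [JT; J2, C1.6 and C3.1]. Locales in Sh(Z) are locales over Z, and the pullback of X is Z×X. Such a locale is overt, respectively positive and overt, exactly when its map to Z is open, respectively an open surjection. Both classes of maps are stable under composition and pullback. The map E_Y commutes with pullback, and the opens of X form a base for the pullback of X.

Hence regularity, compatibility, condition (1), and all inequalities involving the opens N_q are preserved by base change. **A construction using finitely many selections can therefore be carried out without choice in Sh(Z), for a positive overt Z.** One applies Lemma 3(3) at each selection and composes the resulting open surjections.

## 4. Two constructions of functions

The first lemma is the Urysohn–Tychonoff argument, arranged so that it needs no dependent choice. Compare Schröder's effective version [Sc].

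**Lemma 4.** Let X be regular, with a base (bₙ) that contains 0 and 1 and is closed under meets by a given operation on indices. After two selections, applied to covers of basic opens, X has a compatible metric d ≤ 1 and a base of opens of the form {g>0} with g: X → [0,1].

*Proof.* A *code* for an open is a sequence of indices of basic opens whose join is that open. Finite meets and countable joins are explicit operations on codes.

By regularity and a first selection, bₙ = ⋁_k a_{nk}, where each a_{nk} is basic and well inside bₙ. Apply a second selection to the covers

$$1=\bigvee\{b_n\vee b_m: b_m\wedge a_{nk}=0\}.$$

This gives coded opens c_{nk} with a_{nk}∧c_{nk} = 0 and bₙ∨c_{nk} = 1. From a code for an open u we can therefore compute coded opens u_i and u_i^c with

$$u=\bigvee_i u_i,\qquad u_i\wedge u_i^c=0,\qquad u\vee u_i^c=1.$$

For coded u and v with u∨v = 1, put

$$u'=\bigvee_i\Big(u_i\wedge\bigwedge_{j\le i}v_j^c\Big),\qquad v'=\bigvee_j\Big(v_j\wedge\bigwedge_{i\le j}u_i^c\Big).$$

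These opens are coded, and they satisfy u′∧v′ = 0 and u′∨v = u∨v′ = 1.

Define coded opens L_r and R_r for dyadic r ∈ [0,1] by recursion. Start with L₀ = R₁ = 0, R₀ = u and L₁ = v. If m is the midpoint of consecutive dyadics r<s, obtain (R_m,L_m) by applying the operation above to (R_r,L_s). Then L_r∧R_r = 0, the L_r increase, the R_r decrease, and R_r∨L_s = 1 for r<s. So for rational p ∈ [0,1], the formulas

$$\{g>p\}=\bigvee_{r>p}R_r,\qquad \{g<p\}=\bigvee_{r<p}L_r$$

define a map g: X → [0,1] with {g>0} ≤ u and {g<1} ≤ v.

Applying this to (bₙ,c_{nk}) gives maps g_{nk} that equal 1 on a_{nk} and satisfy {g_{nk}>0} ≤ bₙ. The opens {g_{nk}>0} form a base. List these maps as (g_j), and put

$$d(x,y)=\sup_j 2^{-j}|g_j(x)-g_j(y)|.$$

This is a uniform limit of finite maxima, so it is a locale map. If j is the index of g_{nk}, then a_{nk} ⊲_q bₙ for q = 2^{-j}. Hence d is compatible. ∎

The distance to a closed overt sublocale is in general only upper semicontinuous. The next lemma gives it a continuous majorant that still vanishes on the sublocale.

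**Lemma 5.** Suppose the opens {u>0}, for maps u: X → [0,1], form a base. Let Y be closed and overt with complement U, and let d be a pseudometric. After one selection, applied to covers of 1, there is g: X → [0,1] with

$$\{g>0\}\le U,\qquad \{g<q\}\le N^d_q(Y)\quad\text{for all } q\le 1.$$

If d is compatible, then {g>0} = U.

*Proof.* If a is q-small, then a∧[P(a)] ≤ N^d_q(Y). By (1), it follows that U∨N^d_q(Y) = 1.

Let A_k be the set of pairs (u,v) of maps X → [0,1] with {u>0} ≤ U and {v>0} ≤ N^d_{2^{-k-1}}(Y). For each k, the opens {u+v>0} with (u,v) ∈ A_k cover X. Select countable subcovers, and sum the selected pairs with weights 1/2, 1/4, …. This gives (u_k,v_k) ∈ A_k with u_k+v_k>0 everywhere. Put

$$g=\sup_{k\ge0}\ 2^{-k}\frac{u_k}{u_k+v_k}.$$

Clearly {g>0} ≤ U. Given q ≤ 1, take k with 2^{-k-1}<q ≤ 2^{-k}. Then g<q forces v_k>0, so {g<q} ≤ N^d_q(Y).

Finally, if a ⊲_q U with q ≤ 1, then a∧N^d_q(Y) ≤ [P(U)] = 0. Thus a∧{g<q} = 0, and so a ≤ {g>0}. For compatible d this gives U ≤ {g>0}. ∎

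## 5. Proof of Theorems A and B

**Proposition 6.** Let X have a base as in Lemma 5 and a compatible metric d ≤ 1. Let Y be closed and overt. After two selections, applied to covers of 1, there is a compatible metric ρ ≥ d that locates Y and equals d on Y×Y.

*Proof.* Take g from Lemma 5. If Y is positive, the metric

$$\max\big(d(x,y),\,|g(x)-g(y)|\big)$$

works by (2), with δ = g. In general we cannot decide whether Y is positive, and the distance may be infinite. We handle this as follows.

By (1), the family c₀ = U, c₁ = 1, indexed by the set {0}∪{1 : P(1)}, covers X. A selection gives a binary sequence s. Put t = sup_k 2^{-k}s(k). Then t>0 implies P(1), and 1 = U∨[t>0]. Applying P to this equation shows conversely that P(1) implies t>0.

Since U = {g>0}, we have t+g>0 everywhere. Define

$$\varphi=\frac{2}{t+g},\qquad \delta=\frac2t-\varphi,\qquad \rho(x,y)=\max\big(d(x,y),\,|\varphi(x)-\varphi(y)|\big).$$

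Here 2/t is a point of [2,∞], so δ takes values in [0,∞], while φ and ρ are finite. As g vanishes on Y, we have ρ = d on Y×Y.

We claim that N^ρ_q(Y) = {δ<q}. Both opens lie below [t>0], so we may assume t>0. Then

$$\delta=\frac{2g}{t(t+g)}\ge g.$$

For q ≤ 1 this gives {δ<q} ≤ N^d_q(Y). The same inequality holds for q>1, since then N^d_q(Y) = [P(1)] = 1. On X×Y we have ρ(x,y) = max(d(x,y),δ(x)). The claim now follows from (2). ∎

**Proof of Theorem A.** Located implies overt by Lemma 1.

For the converse, we check the hypotheses of Proposition 6. In case 1 they hold by Lemma 4. In case 2 they hold because each ball has the form {u>0}. Lemma 3(1) and 3(2) provide all the selections, so Proposition 6 gives ρ. The last assertion of the theorem is Lemma 2. ∎

**Proof of Theorem B.** Suppose Y is overt. The locale constructed in Lemma 3(3), with every Aₙ = O(X), enumerates O(X). So after this base change X has a base indexed by ℕ, which we close under finite meets. Now apply Lemma 4 and Proposition 6, realizing each selection by a further base change.

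Conversely, suppose Z is as in the theorem. Lemma 1, applied in Sh(Z), shows that Z×Y → Z is open. Since Z is overt, so is Z×Y. The projection Z×Y → Y is a pullback of the open surjection Z → 1, so it is surjective. A surjective image of an overt locale is overt, so Y is overt. ∎

**Remark.** Suppose U = {u>0} for a given u, and P(a) means that a contains a term of a given sequence (y_j). Then no selection is needed. In Lemma 5 one can take

$$u_k=u,\qquad v_k(x)=\sum_j2^{-j-1}\big(2^{-k-1}-d(x,y_j)\big)^+ .$$

These formulas are computable. So in any computable metric space, an effectively closed set with a computable dense sequence has a computable distance function for a computably equivalent metric.

## 6. Proof of Theorem C

Iterating Proposition 6 is not enough, because locating one sublocale can destroy the locatedness of another. We confine each change of metric to a tube around one stratum, in the manner of Thom–Mather stratification theory.

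As in §5, we may assume that X has a compatible metric d ≤ 1 and a base as in Lemma 5. We apply Lemma 5 finitely many times, so the argument proves both versions of the theorem.

**Tubes.** Let U_i be the complement of Y_i. By Lemma 5 there are maps u_i: X → [0,1] with {u_i>0} = U_i. For nonempty I put

$$\ell_I=\max_{i\in I}u_i,\qquad m_I=\min_{j\notin I}u_j,\qquad V_I=\{\ell_I<m_I\}.$$

Throughout this section an empty minimum is 1. The complement of Y_I is {ℓ_I>0}. We claim that

$$\text{if } I \text{ and } J \text{ are incomparable, then } V_I \text{ is disjoint from both } V_J \text{ and } Y_J.\tag{4}$$

To see this, take i ∈ I∖J and j ∈ J∖I. On V_I we have u_i<u_j. On V_J we have u_j<u_i, and on Y_J we have u_j = 0.

Also, (1) shows that N_q(Y_K) ≤ N_q(Y_I) whenever K ⊇ I, for any pseudometric.

**The induction.** List the nonempty index sets so that each comes after all its proper supersets. We treat them in this order. At each stage we have a pseudometric σ with d ≤ σ ≤ 1, and a map f_J: X → [0,1] for each J already treated. Writing h_J = min_{K⊋J} f_K, we require for each such J:

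- **(a)** f_J ≤ h_J, f_J vanishes on Y_J, and {f_J<h_J} ≤ V_J;
- **(b)** |f_J(x)−f_J(y)| ≤ σ(x,y);
- **(c)** {f_J<q} ≤ N^σ_q(Y_J) for all q ≤ 1.

Initially σ = d. Let I be the next set to be treated. Then h_I is defined, and by (b) it is 1-Lipschitz for σ.

**Definition of f_I.** Let O = {max(ℓ_I,m_I)>0}. If h_I>0, then f_{I∪{j}}>0 for every j ∉ I. By (a), for each such j we have ℓ_I>0 or u_j>0. Hence {h_I>0} ≤ O.

On O put θ = ℓ_I/max(ℓ_I,m_I). For rational ε>0, the map (h_I−ε)⁺θ on O and the zero map on {h_I<ε} glue to a map on X. As ε → 0, these maps converge uniformly to a map κ with 0 ≤ κ ≤ h_I and κ = h_Iθ on O. Each of the conditions κ>0 and κ<h_I implies h_I>0. Therefore

$$\{\kappa>0\}\le\{\ell_I>0\},\qquad\{\kappa<h_I\}\le V_I.$$

Apply Lemma 5 to σ and Y_I to obtain g, and define

$$f_I=\min(h_I,\ g+\kappa),\qquad \sigma'(x,y)=\max\big(\sigma(x,y),\,|f_I(x)-f_I(y)|\big).$$

Then d ≤ σ′ ≤ 1, and conditions (a) and (b) hold for σ′. It remains to prove (c) for σ′. Fix q ≤ 1.

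**Condition (c) for I.** By Lemma 5 and the old condition (c),

$$\{f_I<q\}\le\{g<q\}\vee\bigvee_{K\supsetneq I}\{f_K<q\}\le N_q^\sigma(Y_I).$$

On X×Y_I we have σ′(x,y) = max(σ(x,y),f_I(x)). So (2) gives {f_I<q} ≤ N^{σ′}_q(Y_I).

**Condition (c) for earlier J.** We use induction along the list. If f_J<q, then h_J<q or f_J<h_J. By (a),

$$\{f_J<q\}\le a\vee\bigvee_{K\supsetneq J}\{f_K<q\},\qquad\text{where } a=\{f_J<q\}\wedge V_J.$$

By the inner induction, each {f_K<q} lies below N^{σ′}_q(Y_K) ≤ N^{σ′}_q(Y_J).

The old condition (c) gives a ≤ N^σ_q(Y_J). By the properties of E_{Y_J}, it now suffices to prove

$$x\in a,\quad y\in Y_J,\quad \sigma(x,y)<q\quad\Longrightarrow\quad|f_I(x)-f_I(y)|<q.$$

Since J precedes I, there are two cases.

- If J ⊋ I, then f_I(y) = 0 and f_I(x) ≤ h_I(x) ≤ f_J(x)<q.
- If I and J are incomparable, then (4) and (a) give f_I = h_I on both V_J and Y_J. So |f_I(x)−f_I(y)| = |h_I(x)−h_I(y)| ≤ σ(x,y)<q.

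This completes the induction.

**Conclusion.** Let ρ be the final pseudometric. It is compatible because ρ ≥ d. By (a) and (b), f_J(x) ≤ ρ(x,y) on X×Y_J, so N^ρ_q(Y_J) ≤ {f_J<q}. Together with (c), this gives

$$N^\rho_q(Y_J)=\{f_J<q\}\qquad(q\le1).$$

If Y_J is positive, both sides equal 1 for q>1. So ρ locates Y_J, with distance function f_J. ∎

## 7. Proof of Theorem D

For a set S of points, let P_S(a) mean that a contains a point of S. This is a splitting predicate. If it satisfies (1) for a sublocale that is located for a compatible metric ρ, then δ(x)<q holds exactly when ρ(x,y)<q for some y ∈ S.

In parts 1–3, α is an arbitrary binary sequence.

### Part 1

Let (x_k) be the given sequence, with d(x_k,x_l) ≥ η>0 for k ≠ l. Put S = {x_k : α(k)=1} and U = ⋁{a : ¬P_S(a)}.

Every open b is a join of balls B(z,r) with 3r<η and B(z,2r) ≤ b. Since the range of the sequence is located, either B(z,r) contains no x_k, or B(z,2r) contains some x_k. In the first case ¬P_S(B(z,r)). In the second case, α(k)=1 gives P_S(b), while α(k)=0 gives ¬P_S(B(z,r)) by separation. So (1) holds.

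Choose R with d(x₀,x_k)<R for all k. If the sublocale is located for d, then δ(x₀)>R or δ(x₀)<R+1. This decides whether α contains a 1.

### Closed overt sublocales of Baire space

Formal Baire space is the localic completion of the set of eventually zero sequences. Its basic opens ⟨w⟩ are indexed by finite sequences w, and ⟨w⟩ = ⋁_k ⟨wk⟩.

A predicate P on finite sequences that satisfies P(w) ⇔ ∃k P(wk) extends to a splitting predicate. Put U = ⋁{⟨w⟩ : ¬P(w)}, and call w *good* if ⟨w⟩ ≤ U∨[P(w)]. Then:

- w is good if P(w) is decidable;
- w is good if all its children wk are good.

If every w is good, then (1) holds and P defines a closed overt sublocale.

### Part 2

Let

$$S=\{0^\omega\}\cup\{(n+1)\,0^n\,(k+1)\,0^\omega:\ n,k\in\mathbb N,\ \alpha(k)=1\}.$$

The predicate P_S is decidable except possibly at the nodes (n+1)0^m with m ≤ n. These are good by downward induction on m. So S defines a positive closed overt sublocale.

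Suppose it is located for a uniformly equivalent metric ρ. Choose ε such that ρ(x,y)<2ε implies x₀ = y₀. Choose n such that agreement in the first n+1 places implies ρ(x,y)<ε. Let p = (n+1)0^ω. If δ(p)>ε, then α vanishes. If δ(p)<2ε, then α contains a 1.

### Part 3

Let Yₙ be defined by

$$S_n=\{1\,0^\omega\}\cup\{0^{n+1}(k+1)\,0^\omega:\alpha(k)=1\}.$$

As in part 2, each Yₙ is positive, closed and overt. The intersection of any two with different indices is the single point 1 0^ω, which is overt.

Suppose a compatible metric ρ locates every Yₙ, with distance function δₙ. Let p = 0^ω. Choose ε, and then n, such that

$$\{\rho(p,\cdot)<2\varepsilon\}\le\langle0\rangle,\qquad \langle0^{n+1}\rangle\le\{\rho(p,\cdot)<\varepsilon\}.$$

If δₙ(p)>ε, then α vanishes. If δₙ(p)<2ε, then α contains a 1.

### Part 4

Identify Cantor space T with the set of finite and infinite sequences of natural numbers, by reading 0^{k₀}1 0^{k₁}1… as (k₀,k₁,…). For finite s, the set C_s = {t : s ⊑ t} of extensions of s is clopen, and sk → s as k → ∞. Every nonempty open set contains some C_s.

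We work in sheaves on the clopen set C_{(0)}. This topos satisfies CC, because every open cover of an open subset of T has a disjoint clopen refinement.

For s = (s₀,…,s_{m−1}), put s⁺ = (s₀+1,…,s_{m−1}+1) and x_s = s⁺0^ω. Let t be the generic point, and for e = 0,1 put

$$S_e(t)=\{x_s: s\text{ finite},\ s\sqsubseteq t,\ |s|\equiv e \bmod 2\}.$$

The statements s ⊑ t are decidable. So P_{S_e} is decidable except possibly at the nodes s⁺ with |s| of the wrong parity, and it is decidable at all children of such nodes. Both sets therefore define positive closed overt sublocales.

Suppose that, over a nonempty open set V, a compatible metric locates both. Externally, this gives metrics ρ_t on ℕ^ℕ for t ∈ V such that

$$\rho_t(x,y)\qquad\text{and}\qquad \delta^e_t(x)=\inf\{\rho_t(x,y):y\in S_e(t)\}$$

are jointly continuous in all their variables. For finite t, let γ(t)>0 be the ρ_t-distance between the disjoint finite sets S₀(t) and S₁(t).

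*Claim: if γ(t)>c, then γ(tk)>c for all large k.*

For each r ⊑ t we have δ^e_t(x_r)>c, where e is the parity opposite to that of |r|. By continuity, these finitely many inequalities persist at tk for large k. Every pair in S₀(tk)×S₁(tk) has a member x_r with r ⊑ t. This proves the claim.

Choose a finite t₀ with C_{t₀} ⊆ V, and choose c with 0<c<γ(t₀). By the claim there are successive one-term extensions t₀, t₁, t₂, … with γ(tₙ)>c. They converge to an infinite sequence t ∈ V. By continuity,

$$\rho_t(x_{t_n},x_{t_{n+1}})\ge c\qquad\text{for all } n.$$

But the points x_{tₙ} converge in ℕ^ℕ and ρ_t is continuous. This is a contradiction.

### Part 5

Let

$$Q=(\mathbb N\times\mathbb N)\cup\{z_n:n\in\mathbb N\}\cup\{o,\infty\},$$

with the following basic open sets:

- the singletons {(n,k)} and {o};
- the sets {zₙ,o}∪{(n,k) : k ≥ K};
- the sets W_m = {∞}∪{(n,k) : n ≥ m}.

Each {(n,k)} is clopen. Every point other than ∞ has a neighbourhood disjoint from some W_m.

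*Claim: a continuous h: Q → [0,∞] with h(o)>0 has h(∞)>0.*

Take c with 0<c<h(o). Every neighbourhood of zₙ contains o, so h(zₙ) = h(o). Hence there is kₙ with h(n,kₙ)>c. The points (n,kₙ) converge to ∞, so h(∞) ≥ c. This proves the claim.

Let T consist of disjoint clopen copies Q^j of Q, for j ≥ 1, together with a point ∗ whose neighbourhoods contain all but finitely many copies. In Sh(T), define a predicate by the following truth values, where j ≥ 1 and k,l,m,n ≥ 0:

$$P(0^l)=T,\qquad P(j\,0^m)=W_m^j,\qquad P(j\,0^n(k+1)\,0^l)=\{(n,k)^j\}.$$

All other nodes have truth value ∅. Then P(w) ⇔ ∃k P(wk), and P is decidable except possibly at the nodes j0^m.

The statement ∃N ¬P(j0^N) has truth value T∖{∞^j}. So internally, either P(j0^m) holds, or ¬P(j0^N) holds for some N ≥ m. In the first case j0^m is good. In the second case it is good by downward induction from j0^N. Thus P defines a positive closed overt sublocale Y, and the statement j0^ω ∈ U has truth value T∖{∞^j}.

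Suppose Y were located for a compatible metric over some neighbourhood of ∗. That neighbourhood contains some Q^j. By Lemma 1, δ(j0^ω) would be a continuous map Q^j → [0,∞] vanishing exactly at ∞^j. This contradicts the claim. ∎
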